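\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries #1}]}{\qed\end{trivlist}}

\begin{document}

\begin{center}
{\large\bf A short proof of the compactness of K\"ahler-Ricci solitons\\
on Fano manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
{\footnotesize We give a short proof of the theorem of Guo-Phong-Song-Sturm
that every sequence of K\"ahler-Ricci solitons on $n$-dimensional Fano
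manifolds subconverges to a soliton on a $\mathbb{Q}$-Fano variety. By earlier
work of Phong-Song-Sturm, the problem is to bound the Futaki invariant in
terms of $n$. We bound the soliton potential itself, by comparing its
oscillation with the vanishing order of one holomorphic section at one point.
This estimate uses no entropy, no Ricci flow, no log canonical thresholds and
no Riemann-Roch formula.}
\end{abstract}

\section{Introduction}

K\"ahler-Ricci solitons are the self-similar solutions of the K\"ahler-Ricci
flow. Let $X$ be a compact connected K\"ahler manifold of complex dimension
$n$, with K\"ahler form $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$.
The metric $g$ is a shrinking K\"ahler-Ricci soliton if there is a smooth real
function $u$ whose covariant derivatives satisfy
\begin{equation}\label{soliton}
R_{i\bar j}+u_{i\bar j}=g_{i\bar j},\qquad u_{ij}=u_{\bar i\bar j}=0.
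\end{equation}
The second equation says that the vector field
$\mathcal V=-g^{i\bar j}u_{\bar j}\,\partial_i$ is holomorphic. The first can
then be written as $Ric(g)=g+L_{\mathcal V}g$, and it shows that $X$ is Fano
and $\omega\in 2\pi c_1(X)$. We use the notation
$$
R=g^{i\bar j}R_{i\bar j},\quad \Delta u=g^{i\bar j}u_{i\bar j},\quad
|\nabla u|^2=g^{i\bar j}u_iu_{\bar j},\quad dV_g=\frac{\omega^n}{n!},\quad
\osc u=\max_X u-\min_X u.
$$
The Futaki invariant of the soliton is the number
$$
\mathcal F_X(\mathcal V)=\int_X|\nabla u|^2\,dV_g .
$$

\begin{definition}
We write $\mathcal{KR}(n)$ for the collection of all compact shrinking
K\"ahler-Ricci solitons $(X,g,\mathcal V)$ of complex dimension $n$, and
$\mathcal{KR}(n,F)$ for those with $\mathcal F_X(\mathcal V)\le F$.
\end{definition}

Gromov-Hausdorff limits of solitons with bounded Futaki invariant and volume
were studied by Tian-Zhang \cite{TZ}. Extending the work of Donaldson-Sun
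\cite{DS}, Phong-Song-Sturm \cite{PSS} proved that limits of sequences in
$\mathcal{KR}(n,F)$ are solitons on $\mathbb Q$-Fano varieties, and asked
whether $\mathcal{KR}(n)=\mathcal{KR}(n,F)$ for some $F=F(n)$.
Guo-Phong-Song-Sturm \cite{GPSS} showed that this is so. Our aim is to give a
simpler proof of their theorem, which reads as follows.

\begin{theorem}[\cite{GPSS}]\label{main}
Let $n\ge2$. Every sequence $(X_i,g_i,\mathcal V_i)$ in $\mathcal{KR}(n)$ has
a subsequence with a Gromov-Hausdorff limit $(X_\infty,d_\infty)$, which is a
compact length space with the following properties.
\begin{enumerate}
\item Its singular set $\Sigma_\infty$ is closed and has Hausdorff dimension
at most $2n-4$.

\item On $X_\infty\setminus\Sigma_\infty$, the pairs $(g_i,\mathcal V_i)$
converge smoothly to a K\"ahler metric $g_\infty$ and a holomorphic vector
field $\mathcal V_\infty$ with
$$
Ric(g_\infty)=g_\infty+L_{\mathcal V_\infty}g_\infty .
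$$

\item The metric completion of $(X_\infty\setminus\Sigma_\infty,g_\infty)$ is
$(X_\infty,d_\infty)$, and $X_\infty$ is a projective $\mathbb Q$-Fano variety
with log terminal singularities. Both $g_\infty$ and $\mathcal V_\infty$
extend to all of $X_\infty$, the first as a K\"ahler current with bounded
local potentials and the second as a holomorphic vector field.
\end{enumerate}
\end{theorem}

The proof in \cite{GPSS} starts from Birkar's lower bound for log canonical
thresholds \cite{B}. Through the $\alpha$-invariant and the continuity method,
it produces an auxiliary metric with uniformly positive Ricci curvature. It
then bounds the Sobolev constant and Perelman's entropy of this metric,
carries the entropy bound to the soliton by the convergence theorem for the
K\"ahler-Ricci flow, and concludes by the arguments of \cite{PSS}. Takahashi
\cite{T} later bounded the Futaki invariant by means of the twisted Mabuchi
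functional, still using the Ricci lower bound of \cite{GPSS}.

The simplest earlier argument that we know, and the closest to ours, is the
recent entropy bound of J.~Zhang \cite[Section 1]{Z}. He uses uniform very
ampleness and a torus action to construct coordinates from eigensections at a
minimum point of $u$, where the weights of the action are nonnegative. He then
counts monomials in these coordinates in $H^0(X,K_X^{-k})$ as $k\to\infty$.
The character formula of Sun-Zhang \cite{SZ} turns the count into a lower
bound for the weighted volume, which in turn is identified with the
exponential of the entropy. His argument, unlike ours, also applies to
noncompact solitons.

We too look at an eigensection near a minimum point $p$ of $u$, but we need
only one section, and we estimate $u$ directly. The section whose eigenvalue
is $\max u$ must vanish at $p$ to an order that grows with $\osc u$. This
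order is bounded by intersecting with a curve, and the result is
\begin{equation}\label{intro}
\osc u\le d(n)\,\Delta u(p).
\end{equation}
On a soliton $\Delta u=n-R\le n$, so the Futaki invariant is bounded and the
theorem of \cite{PSS} applies as stated. Besides that theorem, we quote only
the classical boundedness of smooth Fano manifolds \cite{KMM}, which is
already an ingredient of \cite{PSS}. We also obtain the following explicit
form of \cite[Corollary 1.1]{GPSS}.

\begin{corollary}\label{bounds}
Let $v=v(n)$ and $d=d(n)$ be the constants in Theorem \ref{kmm} and Corollary
\ref{curve} below. Every soliton in $\mathcal{KR}(n)$ has $R>0$ and satisfies
$$
\osc u\le nd,\quad R+|\nabla u|^2\le nd,\quad
\mathcal F_X(\mathcal V)\le nd\,\frac{(2\pi)^n v}{n!},\quad
\mathrm{diam}(X,g)\le\pi\sqrt{2n(d+1)} .
$$
\end{corollary}

Section 2 contains the proofs. In Section 3, which is not needed for Theorem
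\ref{main}, we extend the estimate to orbifolds.

\section{Proof of Theorem \ref{main}}

We begin with the two results that we quote. The first is the boundedness
theorem of Koll\'ar-Miyaoka-Mori \cite{KMM} (see also Campana \cite{C}).

\begin{theorem}\label{kmm}
Fano manifolds of dimension $n$ form a bounded family. That is, there are
positive integers $m_0=m_0(n)$ and $v=v(n)$ such that on every such manifold
$X$, the bundle $K_X^{-m_0}$ is very ample and $c_1^n(X)\le v$.
\end{theorem}

The second is the compactness theorem of Phong-Song-Sturm \cite{PSS}.

\begin{theorem}\label{pss}
For each $n\ge2$ and each fixed $F>0$, all the conclusions of Theorem
\ref{main} hold for sequences in $\mathcal{KR}(n,F)$.
\end{theorem}

In the numbering of the arXiv version of \cite{PSS}, this is Theorem 1.2,
together with Theorem 3.1 and Section 6 for the metric singular set and the
convergence of the vector fields. So we have to find $F=F(n)$ with
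$\mathcal{KR}(n)=\mathcal{KR}(n,F)$. Theorem \ref{kmm} supplies curves of
bounded degree through every point.

\begin{corollary}\label{curve}
Put $d=m_0^{n-1}v$. Let $X$ be a Fano manifold of dimension $n$, let $p\in X$,
and let $D\subset X$ be a hypersurface. Then there is an irreducible curve $C$
with $p\in C$, $C\not\subset D$ and $-K_X\cdot C\le d$.
\end{corollary}

\begin{proof}
Embed $X$ by $K_X^{-m_0}$. The hyperplanes through $p$ have no other common
point. Hence $n-1$ general ones cut $D$ in a finite set, and cut $X$ in a
curve of anticanonical degree $m_0^{n-1}c_1^n(X)\le d$. Let $C$ be a component
of this curve through $p$.
\end{proof}

The next lemma is the main step. It does not involve the soliton equation.

\begin{lemma}\label{key}
Let $X$ be a Fano manifold of dimension $n$ and let $\omega\in2\pi c_1(X)$ be
any K\"ahler metric. Let $u$ be a smooth real function such that
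$W=g^{i\bar j}u_{\bar j}\,\partial_i$ is holomorphic. If $p$ is a minimum
point of $u$, then
$$
\osc u\le d\,\Delta u(p).
$$
\end{lemma}

\begin{proof}
Let $q$ be a maximum point of $u$, so that $W(p)=W(q)=0$. Fix $m\ge1$ such
that $L=K_X^{-m}$ has a holomorphic section not vanishing at $q$. Give $L$ a
hermitian metric with curvature $m\omega$ and Chern connection $\nabla$, and
set
$$
Ts=\nabla_Ws+mus .
$$
In a local holomorphic frame $\sigma$ with $|\sigma|^2=e^{-m\varphi}$, we have
$\varphi_{i\bar j}=g_{i\bar j}$ and
\begin{equation}\label{local}
T(f\sigma)=(Wf+mbf)\,\sigma,\qquad b=u-W^i\varphi_i .
\end{equation}
The function $b$ is holomorphic, since
$b_{\bar j}=u_{\bar j}-W^ig_{i\bar j}=0$. So $T$ maps the finite dimensional
space $H^0(X,L)$ to itself. Because $W(q)=0$, every section in the image of
$T-mu(q)$ vanishes at $q$. Thus $T-mu(q)$ is not surjective, hence not
injective, and there is a nonzero $s\in H^0(X,L)$ with
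$$
Ts=mu(q)\,s .
$$

We now read this equation at $p$. Choose holomorphic coordinates centered at
$p$ with $g_{i\bar j}(p)=\delta_{ij}$ and
$u_{i\bar j}(p)=\lambda_i\delta_{ij}$. Since $p$ is a minimum point,
$$
\lambda_i\ge0,\qquad W^i=\lambda_iz^i+O(|z|^2),\qquad b(p)=u(p).
$$
Write $s=f\sigma$ near $p$. By \eqref{local},
$$
Wf=m\,(u(q)-b)\,f .
$$
Let $k$ be the vanishing order of $f$ at $p$, and let $z^\alpha$ be a monomial
of degree $k$ that occurs in the Taylor series of $f$. Comparing the
coefficients of $z^\alpha$ on the two sides gives
\begin{equation}\label{weight}
m\,(u(q)-u(p))=\sum_i\alpha_i\lambda_i\le k\sum_i\lambda_i=k\,\Delta u(p).
\end{equation}

Finally, take the curve $C$ of Corollary \ref{curve} for $D=\{s=0\}$. On the
normalization of $C$, the section $s$ is not identically zero, and it vanishes
to order at least $k$ at a point over $p$. Therefore $k\le L\cdot C\le md$.
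Insert this in \eqref{weight} and divide by $m$.
\end{proof}

The ingredients of this proof are known. The operator $T$ is Kostant's lift of
a Hamiltonian vector field \cite{K}. The equality in \eqref{weight} is the
infinitesimal form of the relation between the weight of an invariant divisor
at a fixed point and the isotropy weights; compare
\cite[Proposition 3.17]{M} and \cite[(3.10)]{HI}, where in the latter the
coefficients are also bounded for divisors of bounded degree. Bounding a
vanishing order by means of a curve is the classical way to bound $c_1^n(X)$,
as in \cite{KMM}.

From the soliton equation we need only two standard facts, due to Hamilton
\cite{H} and Ivey \cite{I}. We include the short proof.

\begin{lemma}\label{standard}
On a compact solution of \eqref{soliton}, the function $R+|\nabla u|^2-u$ is
constant, and $R>0$.
\end{lemma}

\begin{proof}
We compute in a unitary frame. The trace of \eqref{soliton} is
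$R+\Delta u=n$. Since $u_{ij}=0$, commuting derivatives gives
$(\Delta u)_i=-R_{i\bar j}u_j$. Hence
$$
R_i=R_{i\bar j}u_j=u_i-u_{i\bar j}u_j=(u-|\nabla u|^2)_i ,
$$
which is the first assertion. Taking the divergence of $R_i=R_{i\bar j}u_j$,
and using the Bianchi identity and \eqref{soliton}, we get
$$
\Delta R=R_{\bar j}u_j+R-R_{i\bar j}R_{j\bar i}.
$$
At a minimum point of $R$ this gives $R\ge R_{i\bar j}R_{j\bar i}\ge0$. The
average of $R$ is $n$, so $R>0$ by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X,g,\mathcal V)\in\mathcal{KR}(n)$ have potential $u$, and let $p$ be a
minimum point of $u$. By Lemma \ref{standard}, $\Delta u(p)=n-R(p)\le n$. So
Lemma \ref{key} gives
\begin{equation}\label{osc}
\osc u\le d\,\Delta u(p)\le nd .
\end{equation}
Evaluating the constant of Lemma \ref{standard} at $p$, we find
\begin{equation}\label{grad}
R+|\nabla u|^2=n-\Delta u(p)+u-u(p)\le n+(d-1)\Delta u(p)\le nd .
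\end{equation}
In particular $|\nabla u|^2\le nd$. The volume of $g$ is
$(2\pi)^nc_1^n(X)/n!$, and therefore
\begin{equation}\label{futaki}
\mathcal F_X(\mathcal V)\le F(n):=nd\,\frac{(2\pi)^nv}{n!}.
\end{equation}
Thus $\mathcal{KR}(n)=\mathcal{KR}(n,F(n))$, and Theorem \ref{pss} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounds}]
By Lemma \ref{standard} and \eqref{osc}--\eqref{futaki}, only the diameter
remains. We use Myers' argument for a bounded potential (cf. \cite{WW,L}). Let
$\gamma:[0,\ell]\to X$ be a minimizing geodesic of unit speed, and put
$$
\phi(t)=\sin(\pi t/\ell),\qquad w(t)=u(\gamma(t))-\tfrac12(\max u+\min u).
$$
Then $|w|\le nd/2$, and $Ric(\gamma',\gamma')=1-w''$ by \eqref{soliton}. The
second variation formula gives
$$
\int_0^\ell\phi^2(1-w'')\,dt\le(2n-1)\int_0^\ell(\phi')^2\,dt .
$$
Both $\phi^2$ and $(\phi^2)'$ vanish at the endpoints, and
$|(\phi^2)''|\le2\pi^2/\ell^2$. Integrating by parts twice, we obtain
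$$
\frac\ell2\le\frac{(2n-1)\pi^2}{2\ell}+\int_0^\ell(\phi^2)''w\,dt
\le\frac{(2n-1+2nd)\pi^2}{2\ell}.
$$
Hence $\ell^2\le2n(d+1)\pi^2$.
\end{proof}

Corollary \ref{bounds} also shortens the proof of Theorem \ref{pss}. That
proof begins by deriving bounds for $u$, $|\nabla u|$, $R$ and the diameter
from an entropy estimate and Perelman's arguments for the K\"ahler-Ricci flow
\cite[Proposition 2.1]{PSS}. These are the bounds that we have just obtained
directly.

\section{Generalizations}

For solitons on Fano orbifolds of a fixed dimension, the Futaki invariant is
unbounded, as the weighted projective surfaces in \cite[Section 1]{PSS} show.
The proof of Lemma \ref{key} still bounds it in terms of algebraic data.

\begin{proposition}\label{orbifold}
Let $(X,g)$ be a compact connected K\"ahler orbifold of dimension $n$, with a
function $u$ satisfying \eqref{soliton} in the uniformizing charts. Suppose
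that the local groups have order at most $N$, and that the orbifold bundle
$K_X^{-m}$ descends to a very ample line bundle $L$ on the underlying variety.
Put $A=nNm^{n-1}c_1^n(X)$. Then
$$
\osc u\le A,\qquad R+|\nabla u|^2\le n+A,\qquad
\mathcal F_X(\mathcal V)\le(n+A)\,\frac{(2\pi)^nc_1^n(X)}{n!}.
$$
\end{proposition}

\begin{proof}
The proof of Lemma \ref{standard} works in the uniformizing charts. The
operator $T$ commutes with the local groups, so it acts on $H^0(X,L)$. As
before we obtain a section $s=f\sigma$ satisfying \eqref{weight}, where $k$ is
now the vanishing order of $f$ in a uniformizing chart centered at the minimum
point $p$. The proof of Corollary \ref{curve} does not use smoothness. It
gives an irreducible curve $C\not\subset\{s=0\}$ through $p$ with
$L\cdot C\le m^nc_1^n(X)$.

Let $t$ be a coordinate on the normalization of $C$, centered at a point over
$p$, and let $G$ be the local group at $p$. Each coordinate $z^i$ of the chart
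is a root of the monic polynomial $\prod_{\tau\in G}(x-z^i\circ\tau)$. The
lower coefficients of this polynomial are $G$-invariant holomorphic functions
vanishing at the origin, so they are $O(|t|)$ along $C$. It follows that
$|z|=O(|t|^{1/N})$ at the points of the chart lying over this branch of $C$,
and so $f=O(|t|^{k/N})$ there. Thus
$$
k\le N\,(L\cdot C)\le Nm^nc_1^n(X).
$$
Now \eqref{weight} and $\Delta u(p)\le n$ give $\osc u\le A$. The other two
bounds follow from $R+|\nabla u|^2=R(p)+u-u(p)$, since $R>0$ and $R(p)\le n$.
\end{proof}

\begin{thebibliography}{GPSS}
\footnotesize

\bibitem[B]{B} C. Birkar, \emph{Singularities of linear systems and
boundedness of Fano varieties}, Ann. of Math. 193 (2021), 347--405.

\bibitem[C]{C} F. Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de
Fano}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 539--545.

\bibitem[DS]{DS} S. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of
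K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014), 63--106.

\bibitem[GPSS]{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm,
\emph{Compactness of K\"ahler-Ricci solitons on Fano manifolds}, Pure Appl.
Math. Q. 18 (2022); arXiv:1805.03084.

\bibitem[H]{H} R. S. Hamilton, \emph{The formation of singularities in the
Ricci flow}, Surveys in Differential Geometry II, International Press, 1995,
7--136.

\bibitem[HI]{HI} T. Hisamoto and M. Iwai, \emph{The Miyaoka-Yau inequality and
the delta invariant for Fano varieties II: soliton case}, arXiv:2610.38137.

\bibitem[I]{I} T. Ivey, \emph{Ricci solitons on compact three-manifolds},
Differential Geom. Appl. 3 (1993), 301--307.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational
connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36
(1992), 765--779.

\bibitem[K]{K} B. Kostant, \emph{Quantization and unitary representations},
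Lecture Notes in Math. 170, Springer, 1970, 87--208.

\bibitem[L]{L} M. Limoncu, \emph{The Bakry-Emery Ricci tensor and its
applications to some compactness theorems}, Math. Z. 271 (2012), 715--722.

\bibitem[M]{M} N. M\"uller, \emph{Two non-vanishing results concerning the
anti-canonical bundle}, arXiv:2305.19109.

\bibitem[PSS]{PSS} D. H. Phong, J. Song and J. Sturm, \emph{Degeneration of
K\"ahler-Ricci solitons on Fano manifolds}, Univ. Iagel. Acta Math. 52 (2015),
29--43; arXiv:1211.5849.

\bibitem[SZ]{SZ} S. Sun and J. Zhang, \emph{K\"ahler-Ricci shrinkers and Fano
fibrations}, arXiv:2410.09661.

\bibitem[T]{T} R. Takahashi, \emph{The K\"ahler-Ricci flow and quantitative
bounds for Donaldson-Futaki invariants of optimal degenerations},
arXiv:1909.02452.

\bibitem[TZ]{TZ} G. Tian and Z. Zhang, \emph{Degeneration of K\"ahler-Ricci
solitons}, Int. Math. Res. Not. (2012), 957--985.

\bibitem[WW]{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the
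Bakry-Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

\bibitem[Z]{Z} J. Zhang, \emph{Some uniform estimates for K\"ahler-Ricci
shrinkers}, arXiv:2608.30779.

\end{thebibliography}

\end{document}
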